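\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Conv}[Thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mas}{\mu_{\mathrm{Maslov}}}
\newcommand{\Morse}{\mu_{\mathrm{Morse}}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[An area inequality and the Lagrangian PSS morphisms]
{An area inequality and the Lagrangian\\ Piunikhin-Salamon-Schwarz morphisms}
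\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers related the Floer homology of a closed monotone Lagrangian submanifold to its
singular cohomology by two homomorphisms. Each is defined in a range of degrees, and they
are mutually inverse where the ranges overlap. We give a short proof of this theorem. It
rests on an elementary inequality: for a suitable small Hamiltonian, every Floer strip $u$
has symplectic area at least $\frac14\|\partial_tu\|_{L^2}^2$. Strips of area zero are
therefore gradient lines, and the two homomorphisms become a projection and an inclusion.
The proof needs no compactness or gluing argument beyond those behind the definition and
invariance of Floer homology.

We then check that the maps so obtained are the Piunikhin-Salamon-Schwarz morphisms
defined by Albers.
\end{abstract}
\maketitle
\tableofcontents

\section{Main results}

\begin{Thm}[Albers {\cite[theorem 1.1]{Alb08}}]\label{thm:main}
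Let $L$ be a closed monotone Lagrangian submanifold of a closed symplectic manifold
$(M^{2n},\om)$, with minimal Maslov number $N_L\geq2$. Let $H:S^1\times M\to\R$ be a
non-degenerate Hamiltonian with time-one map $\phi_H$. There are homomorphisms
\begin{align*}
\varphi_k&:\HF_k(L,\phi_H(L))\longrightarrow\HH^{n-k}(L;\Z/2)&&\text{for }k\leq N_L-2,\\
\rho_k&:\HH^{n-k}(L;\Z/2)\longrightarrow\HF_k(L,\phi_H(L))&&\text{for }k\geq n-N_L+2,
\end{align*}
compatible with the continuation isomorphisms for a change of $H$, such that
\[
\varphi_k\circ\rho_k=\id\quad\text{and}\quad\rho_k\circ\varphi_k=\id
\qquad\text{whenever }n-N_L+2\leq k\leq N_L-2 .
\]
\end{Thm}

\noindent
The purpose of this article is a simpler proof of this theorem. We extend a small Morse
function on $L$ to a Hamiltonian $K$ whose gradient is tangent to $L$, and we show that
every Floer strip $u$ of $K$ satisfies the \textsc{area inequality}
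\begin{equation}\label{eq:area}
\int_{\R\times[0,1]}u^*\om\;\geq\;\frac14\int_{\R\times[0,1]}|\partial_tu|^2\,ds\,dt .
\end{equation}
Its proof (lemma \ref{lem:path}) uses the mean value theorem and the Cauchy-Schwarz
inequality. By \eqref{eq:area} and monotonicity, a strip either is a gradient line in $L$
or has Maslov index at least $N_L$. A Fourier expansion shows that the gradient lines are
regular strips, and a count of degrees finishes the proof.

We know of three earlier routes to theorem \ref{thm:main}. Albers \cite{Alb08} adapts the
construction of Piunikhin, Salamon and Schwarz \cite{PSS96} and deforms each of the two
compositions to the identity. One deformation requires gluing at a boundary node. The other
requires transversality on a degenerating family of disks and the exclusion of seven
bubbling configurations. Biran and Cornea \cite{BC07,BC08} extend Albers' maps to an
isomorphism with the homology of the pearl complex. This gives more, but needs
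transversality and gluing for chains of holomorphic disks.

The third route is the shortest and the closest to ours. Oh \cite{Oh96} showed that the
Floer differential of a small Hamiltonian is the Morse differential plus terms which shift
the degree by further positive multiples of $N_L$; see also \cite{Bir06}. The theorem
follows from this decomposition by algebra, so the difficulty lies in the decomposition. It
is obtained in two stages. First, an argument by contradiction based on Gromov compactness
confines the strips of small energy to a Weinstein neighborhood. Second, these strips are
identified with gradient lines by Floer's theorem on cotangent bundles \cite{Flo89}, which
rests on a second order differential inequality for an almost complex structure built from
the Levi-Civita connection. Accounts of the two stages can be found in
\cite{Alb06,Dam10,CC23}.

We keep Oh's outline, and proposition \ref{prop:differential} below is his decomposition.
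What is new, to our knowledge, is its proof. Inequality \eqref{eq:area} replaces both
stages. It holds for strips of any energy, wherever they go in $M$, so nothing has to be
confined. It starts from an arbitrary compatible almost complex structure, so no cotangent
model is needed. From Floer theory we use only the foundations listed in section
\ref{sec:floer}, none of which compares Floer homology with the homology of $L$.

\begin{Rmk}
Throughout, $k$ is an integer, which is read modulo $N_L$ when it is the degree of a Floer
group. The grading is normalized as in \cite{Alb08}, and $N_L=\infty$ is allowed. Albers
observed that Polterovich's examples \cite{Pol91} make the range of the isomorphism optimal.
\end{Rmk}

\noindent
Outside the common range, theorem \ref{thm:main} is of interest only if one knows which maps
are meant. The next statement shows that nothing is lost in this respect. It is not used in
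the proof of theorem \ref{thm:main}.

\begin{Thm}\label{thm:agree}
In all degrees in which they are defined, the maps $\varphi_k$ and $\rho_k$ constructed in
section \ref{sec:pss} coincide with the Lagrangian PSS morphisms of \cite{Alb08}.
\end{Thm}

Some further ideas are borrowed. For Floer cylinders of a small autonomous Hamiltonian,
independence of $t$ was proved by Salamon and Zehnder \cite{SZ92} and by Hofer and Salamon
\cite{HS95}, using compactness arguments. Our treatment of the linearized operator in lemma
\ref{lem:linear} is a version with boundary conditions of the one in \cite{SZ92}. The
estimate inside lemma \ref{lem:path} is a variant of the isoperimetric inequality for paths
with Lagrangian end points, cf.\ \cite[section 4.4]{MS04}. The comparison with Hamiltonian
Floer homology, which is the second topic of \cite{Alb08}, is not discussed here.

\section{Applications}

\noindent
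We recall the basic consequence drawn in \cite[section 2]{Alb08}.

\begin{Cor}
Under the hypotheses of theorem \ref{thm:main},
\[
\#\big(L\cap\phi_H(L)\big)\geq\sum_{k=n-N_L+2}^{N_L-2}\dim\HH^k(L;\Z/2).
\]
In particular, $N_L\leq n+1$ if $L\cap\phi_H(L)=\emptyset$.
\end{Cor}

\begin{proof}
The range of summation is invariant under $k\mapsto n-k$, and its non-negative members are
distinct modulo $N_L$. It contains $0$ if $N_L\geq n+2$.
\end{proof}

\section{Elements of Floer theory}\label{sec:floer}

\noindent
We collect the standard facts that we need, with the sign conventions of \cite{Alb08}. All
coefficients are in $\Z/2$.

\begin{Def}
The Lagrangian $L$ is \emph{monotone} if $\om=\lambda\Mas$ on $\pi_2(M,L)$ for some
$\lambda>0$. The least positive value of $\Mas$ is denoted by $N=N_L$, with $N=\infty$ if
there is none.
\end{Def}

The Hamiltonian vector field is given by $\om(X_H,\cdot)=-dH$. A \emph{chord} is a
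trajectory $x:[0,1]\to M$ of $X_H$ with both ends on $L$, and $H$ is \emph{non-degenerate}
if $L$ is transverse to $\phi_H(L)$. Let $J=(J_t)_{t\in[0,1]}$ be a smooth family of
compatible almost complex structures. We consider maps $u:\R\times[0,1]\to M$ with
\begin{equation}\label{eq:floer}
\partial_su+J_t(u)\big(\partial_tu-b(s)X_H(t,u)\big)=0,\qquad
u(s,0),\,u(s,1)\in L,\qquad\|\partial_su\|_{L^2}<\infty .
\end{equation}
Here $b(s)$ is one of the three functions $1$, $\beta(s)$, $\beta(-s)$, where
$\beta:\R\to[0,1]$ is smooth, vanishes for $s\leq0$ and equals $1$ for $s\geq1$. For
non-degenerate $H$, a solution converges exponentially to a chord at an end where $b=1$, and
to a point of $L$ at an end where $b=0$. The solutions with $b=1$ are the \emph{Floer
strips}; they run from $u(-\infty)$ to $u(+\infty)$. The solutions with $b=\beta(s)$ and
$u(+\infty)=x$ form the space $\M(H;x)$, and those with $b=\beta(-s)$ and $u(-\infty)=x$
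form $\M(x;H)$. In the proof of theorem \ref{thm:main} the cut-off serves only to normalize
the grading.

The linearization $D_u:W^{1,2}\to L^2$ of \eqref{eq:floer} is a Fredholm operator, whose
index we denote by $\ind u$. At an end where $b=0$ the norms carry a weight
$e^{-\kappa|s|}$ with small $\kappa>0$, which leaves the limit point free to move in $L$.
We call $u$ \emph{regular} if $D_u$ is onto. The index makes sense for all smooth maps with
the same boundary and asymptotic conditions. It is a homotopy invariant, is additive under
concatenation at a chord, and grows by $\Mas(d)$ when a disk $d$ is attached. For these
facts see \cite{Vit87,Flo88b} and, for ends with $b=0$, \cite{Sch16}.

\begin{Conv}\label{conv:grading}
A \emph{cap} of a chord $x$ is a smooth map with the boundary and asymptotic conditions of
$\M(H;x)$. If $x$ has a cap, its degree $\mu(x)\in\Z/N$ is the index of any cap. The chords
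of degree $k$ span $\CF_k(H)$.
\end{Conv}

\begin{Thm}[Floer, Hofer, Salamon]\label{thm:generic}
Let $H$ be non-degenerate and $U\subset M$ open. Any family $J$ has arbitrarily
$C^\infty$-small perturbations, equal to $J$ outside $U$, for which every Floer strip that
meets $U$ is regular.
\end{Thm}

This is usually stated for $U=M$, so we recall why any $U$ will do. Strips independent of
$s$ are regular by non-degeneracy. For any other strip, the points $(s,t)$ at which
$\partial_su\neq0$ and $u(s,t)\neq u(s',t)$ for all $s'\in[-\infty,\infty]\setminus\{s\}$
form an open dense set; see \cite[theorem 4.3]{FHS95} and, for strips, \cite{AB14}. So they
meet $u^{-1}(U)$ in a non-empty open set. Perturbing $J$ near $(t,u(s,t))$ shows that a
cokernel element of the universal linearized operator vanishes on this set, hence everywhere
by unique continuation. The Sard-Smale theorem then applies as in \cite[section 5]{FHS95}.

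\begin{Thm}[Floer, Oh \cite{Flo88a,Oh93,Oh95}]\label{thm:floer}
Let $L$ be monotone with $N\geq2$. Call $(H,J)$ regular if $H$ is non-degenerate and all
Floer strips are regular. For such a pair,
\[
\partial y=\sum_x\#_2\big(\{\text{Floer strips of index $1$ from $x$ to $y$}\}/\R\big)\cdot x
\]
defines a differential of degree $-1$ on $\CF_*(H)$, with homology $\HF_*(L,\phi_H(L))$.
The homologies of any two regular pairs are related by a canonical continuation isomorphism.
These isomorphisms preserve the degree and are compatible with composition.
\end{Thm}

For $N=2$ the proof of $\partial^2=0$ in \cite{Oh95} uses further generic conditions on $J$.
They need not be imposed, because the count of strips of index $1$ does not change under a
small perturbation of a regular $J$.

\section{The Lagrangian Piunikhin-Salamon-Schwarz morphisms}\label{sec:pss}

\noindent
Let $(f,g)$ be a Morse-Smale pair on $L$. For a critical point $x$ put
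\[
|x|:=n-\Morse(x)=\dim W^s(x),
\]
where stable and unstable manifolds refer to $-\nabla f$. Let $C_j$ be spanned by the
critical points with $|x|=j$, so that $C_j=0$ unless $0\leq j\leq n$. The Morse coboundary
is the map $\delta:C_j\to C_{j-1}$ for which the coefficient of $x$ in $\delta y$ counts the
flow lines of $-\nabla f$ from $x$ to $y$. Its homology in degree $j$ is
$\HH^{n-j}(L;\Z/2)$, see \cite{Sch93}.

\begin{Conv}\label{conv:data}
Let $I$ be any compatible almost complex structure whose metric $\om(\cdot,I\cdot)$ restricts
to $g$ on $L$. (Define $I$ on $TM|_L$ by means of $g$ and a Lagrangian complement of $TL$,
and extend.) Norms, distances and $\exp$ refer to this metric. Let $F:M\to\R$ be a smooth
function with $F(\exp_qv)=f(q)$ for all $q\in L$ and all short normal vectors $v$ at $q$.
Let $\J$ be the set of families $J$ such that, for all $t$,
\[
J_t=I\ \text{ at the points of }L\qquad\text{and}\qquad\|J_t-I\|_{C^1}\leq\tfrac12 .
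\]
\end{Conv}

\noindent
Since $X_F=I\nabla F$, and $\nabla F=\nabla f$ along $L$, every $J\in\J$ satisfies
\begin{equation}\label{eq:data}
J_tX_F=-\nabla f\ \text{ along }L,\qquad\qquad
\om(v,J_tv)\geq\tfrac12|v|^2\ \text{ for all }v\in TM .
\end{equation}

\subsection{Two estimates}

\begin{Lemma}\label{lem:path}
There is $\eps_0>0$ such that for all $J\in\J$, all $a\in[0,\eps_0]$ and all smooth paths
$z:[0,1]\to M$ with both ends on $L$,
\begin{equation}\label{eq:path}
\int_0^1\om\big(\dot z,\,J_t(\dot z-aX_F(z))\big)\,dt\;\geq\;\frac14\int_0^1|\dot z|^2\,dt .
\end{equation}
\end{Lemma}

\begin{proof}
Consider the one-forms $\theta_t:=\om(\cdot,J_tX_F)$. At a point $q\in L$ we have
$\theta_t=\om(\nabla f(q),\cdot)$ by \eqref{eq:data}, and this vanishes on $T_qL$ because
$L$ is Lagrangian. Choose a smooth function $h:M\to\R$ with
$h(\exp_qv)=\om(\nabla f(q),v)$ for short normal vectors $v$. Then $h|_L=0$, and
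$\theta_t-dh$ is the zero covector at every point of $L$.

The covariant derivative of $\theta_t-dh$ is bounded by a constant $c>0$ independent of $t$
and of $J\in\J$. If $z$ has length $\ell$, then $z(t)$ is within distance $\ell$ of $L$, so
$|\theta_t-dh|\leq c\ell$ at $z(t)$. Since $h(z(0))=h(z(1))=0$,
\[
\int_0^1\theta_t(\dot z)\,dt=\int_0^1(\theta_t-dh)(\dot z)\,dt
\leq c\,\ell^2\leq c\int_0^1|\dot z|^2\,dt .
\]
By \eqref{eq:data} the left side of \eqref{eq:path} is thus at least
$(\frac12-ac)\int_0^1|\dot z|^2dt$. Take $\eps_0=1/(4c)$.
\end{proof}

From now on $K:=\eps F$ with $0<\eps\leq\eps_0$. For a chord $z$ of $K$ and $a=\eps$, the
left side of \eqref{eq:path} vanishes. Hence \emph{the chords of $K$ are the constant paths
at the critical points of $f$}. A solution of \eqref{eq:floer} for $K$ which does not depend
on $t$ lies in $L$, by the boundary condition. By \eqref{eq:data}, these solutions are
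exactly the maps $u(s,t)=\gamma(s)$ with
\begin{equation}\label{eq:gradient}
\gamma:\R\to L,\qquad\dot\gamma+\eps\,b(s)\nabla f(\gamma)=0 .
\end{equation}
We call them \emph{gradient lines}. Let $d_\gamma$ be the linearization of
\eqref{eq:gradient}, acting on sections of $\gamma^*TL$ with the same weight as $D_u$.

\begin{Lemma}\label{lem:linear}
If $\eps$ is small enough, then $K$ is non-degenerate, and for every $J\in\J$ and every
gradient line $u=\gamma$ the operators $D_u$ and $d_\gamma$ have isomorphic kernels and
isomorphic cokernels.
\end{Lemma}

\begin{proof}
Since $\partial_tu=0$ and $J_t=I$ along $u$, we have
$D_u\xi=\nabla_s\xi+I\partial_t\xi-\eps b\,\nabla_\xi(J_tX_F)$. Take an orthonormal frame of
$\gamma^*TL$ which is parallel in $L$. It is a unitary frame of $\gamma^*TM$, in which
\[
D_u=\partial_s+i\partial_t+S(s,t)
\]
acts on $\C^n$-valued functions with boundary values in $\R^n$. As
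$|\dot\gamma|\leq\eps\max|\nabla f|$, we have $|S|\leq c'\eps$ with $c'$ independent of
$\gamma$ and $J$. Removing the weight by conjugation, if there is one, adds to $S$ a real
function of $s$ of size at most $\kappa$. So we may assume that there is no weight and that
$|S|\leq1$.

Expand $\xi(s,t)=\sum_{m\in\Z}e^{i\pi mt}\xi_m(s)$ with $\xi_m(s)\in\R^n$. This is the
Fourier series of the reflected function, $\xi(s,-t)=\overline{\xi(s,t)}$. It splits both
$W^{1,2}$ and $L^2$ into the mode $m=0$ and the sum of the remaining modes; let $P$ be the
orthogonal projection to the latter. On $t$-independent maps into $L$ the left side of
Floer's equation is the left side of \eqref{eq:gradient}. Hence $D_u$ preserves the mode
$m=0$ and acts on it by $d_\gamma$, that is,
\[
D_u=\begin{pmatrix}d_\gamma&*\\0&\partial_s+i\partial_t+PS\end{pmatrix}.
\]
On the $m$-th mode, $\partial_s+i\partial_t$ acts as $\frac{d}{ds}-\pi m$. By Fourier
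transform in $s$ it is therefore an isomorphism $PW^{1,2}\to PL^2$, and its inverse has norm
at most $1/\pi$ as an operator on $PL^2$. Since $\|PS\|\leq1<\pi$, the lower right entry is
invertible. This proves the claim about $D_u$.

At a critical point $x$ the linearized chord equation is $(i\partial_t+S)\xi=0$, for
functions of $t$ with real boundary values. The same splitting makes this operator
triangular. Its diagonal entries are the Hessian of $\eps f$ at $x$ and $i\partial_t+PS$,
and both are invertible. So $K$ is non-degenerate.
\end{proof}

\subsection{The Floer complex of $K$}

We fix $\eps$ as in lemma \ref{lem:linear}. Both ends of a solution $u$ of \eqref{eq:floer}
for $K$ converge to points of $L$. So $u$ defines a disk with boundary on $L$, and has a
Maslov index $\Mas(u)$.

\begin{Prop}\label{prop:dichotomy}
Let $J\in\J$. Every solution $u$ of \eqref{eq:floer} for $K$ satisfies the area inequality
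\eqref{eq:area}. Either $\Mas(u)\geq N$, or $\Mas(u)=0$ and $u$ is a gradient line. All
gradient lines are regular.
\end{Prop}

\begin{proof}
Apply lemma \ref{lem:path} to $z=u(s,\cdot)$ and $a=\eps b(s)$. By \eqref{eq:floer} the
integrand on the left is $\om(\partial_tu,-\partial_su)=\om(\partial_su,\partial_tu)$.
Integration over $s$ gives \eqref{eq:area}. By monotonicity
$\lambda\Mas(u)\geq\frac14\|\partial_tu\|^2_{L^2}$, which proves the alternative.

By lemma \ref{lem:linear} it remains to see that $d_\gamma$ is onto. For $b=1$ this is the
Morse-Smale condition. For $b=\beta(s)$ the weight imposes no condition on solutions of the
linear equation at $-\infty$. So $d_\gamma$ is onto, and evaluation at $-\infty$ identifies
its kernel with a tangent space of $W^s(x)$, where $x=\gamma(+\infty)$. The case
$b=\beta(-s)$ is symmetric, with $W^u(x)$ in place of $W^s(x)$.
\end{proof}

In particular the constant cap at a critical point $x$ has index $|x|$. By convention
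\ref{conv:grading} this means $\mu(x)\equiv|x|$ modulo $N$, so
\begin{equation}\label{eq:groups}
\CF_k(K)=\bigoplus_{j\equiv k\ (\mathrm{mod}\ N)}C_j .
\end{equation}
Let $u$ be a Floer strip from $x$ to $y$. The constant cap at $x$ followed by $u$ is a cap of
$y$, and it differs from the constant one by the disk $u$. Therefore
\begin{equation}\label{eq:index}
|x|+\ind u=|y|+\Mas(u).
\end{equation}

\begin{Prop}\label{prop:differential}
There is $J\in\J$ such that $(K,J)$ is regular. Its Floer differential is
\[
\partial=\delta+\partial',\qquad\text{where}\quad
\partial'(C_j)\subset\bigoplus_{l\geq j-1+N}C_l .
\]
\end{Prop}

\begin{proof}
Apply theorem \ref{thm:generic} to the constant family $I$ and $U=M\setminus L$. We obtain
$J\in\J$ for which all strips not contained in $L$ are regular. A strip contained in $L$ has
area zero, so it is a regular gradient line by proposition \ref{prop:dichotomy}.

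Now consider the strips of index $1$ from $x$ to $y$. By proposition \ref{prop:dichotomy} and
\eqref{eq:index}, those with $\Mas(u)=0$ are exactly the flow lines of $-\eps\nabla f$ with
$|x|=|y|-1$. They contribute $\delta$. For all others, $|x|\geq|y|-1+N$.
\end{proof}

\subsection{The construction}

We fix $J$ as in proposition \ref{prop:differential}. Let
\[
p_j:\CF_j(K)\longrightarrow C_j\qquad\text{and}\qquad i_j:C_j\longrightarrow\CF_j(K)
\]
be the projection and the inclusion given by \eqref{eq:groups}. Recall that $C_j=0$ outside
$0\leq j\leq n$. Hence the image of $\partial'$ lies in $\bigoplus_{l\geq N-1}C_l$, and
$\partial'$ vanishes on $C_j$ if $j-1+N>n$. In other words,
\[
p_j\circ\partial=\delta\circ p_{j+1}\quad\text{for }j\leq N-2,\qquad\qquad
\partial\circ i_j=i_{j-1}\circ\delta\quad\text{for }j\geq n-N+2 .
\]
If $k\leq N-2$, the first identity for $j=k-1$ and $j=k$ shows that $p_k$ preserves cycles
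and boundaries. If $k\geq n-N+2$, the second identity for $j=k$ and $j=k+1$ shows the same
for $i_k$.

\begin{Def}
Let $\Omega_*:\HF_*(L,\phi_H(L))\to\HF_*(L,\phi_K(L))$ be the continuation isomorphism. We
set
\[
\varphi_k:=(p_k)_*\circ\Omega_*\quad\text{for }k\leq N-2,\qquad\qquad
\rho_k:=\Omega_*^{-1}\circ(i_k)_*\quad\text{for }k\geq n-N+2 .
\]
\end{Def}

\noindent
These maps are compatible with a change of $H$ by the last assertion of theorem
\ref{thm:floer}.

\subsection{The isomorphism property}

Let $n-N+2\leq k\leq N-2$. Then $k-N<0$ and $k+N>n$, so \eqref{eq:groups} reads
$\CF_k(K)=C_k$. Both $p_k$ and $i_k$ are the identity of this space. Hence
$\varphi_k\circ\rho_k=\id$ and $\rho_k\circ\varphi_k=\id$, and theorem \ref{thm:main} is
proved.\qed

\section{The two definitions agree}

\noindent
We prove theorem \ref{thm:agree}. From \cite{Alb08} we take only the definition of the
Lagrangian PSS morphisms. For $x$ of degree $k$ and $q$ with $|q|=k$, they are given by
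\begin{align*}
\Phi^H_k(x)&=\sum_{|q|=k}\#_2\{u\in\M(H;x)\mid\ind u=k,\ u(-\infty)\in W^u(q)\}\cdot q
&&(k\leq N-2),\\
R^H_k(q)&=\sum_{x}\#_2\{u\in\M(x;H)\mid\ind u=n-k,\ u(+\infty)\in W^s(q)\}\cdot x
&&(n-k\leq N-2).
\end{align*}
Here the data in \eqref{eq:floer} may be perturbed, in a way which depends on $s$ only in a
compact interval and leaves the end at the chord unchanged. They are chosen so that the
solutions of index at most $N-2$ are regular, with evaluation maps transverse to the
unstable, respectively stable, manifolds.

\medskip\noindent
\textbf{Step 1: the Hamiltonian $K$.}
We use the unperturbed equation \eqref{eq:floer} for $(K,J)$. An element $u\in\M(K;x)$ has
index $|x|+\Mas(u)$. If this is less than $N$, then by proposition \ref{prop:dichotomy} $u$
is a regular gradient line, of index $|x|$. Evaluation at $-\infty$ identifies these lines
with $W^s(x)$, which is transverse to all $W^u(q)$. If $|x|=|q|$, then $W^s(x)\cap W^u(q)$
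is one point for $q=x$ and is empty otherwise. Thus $\Phi^K_k=p_k$. In the same way an
element of $\M(x;K)$ has index $n-|x|+\Mas(u)$, and $R^K_k=i_k$.

\medskip\noindent
\textbf{Step 2: an arbitrary Hamiltonian.}
This is the usual argument for composing continuation maps, and the point to check is the
absence of bubbles. Let $k\leq N-2$. Fix a regular homotopy from the pair $(K,J)$ at
$-\infty$ to the regular pair of $H$ at $+\infty$. It defines a chain map
$\Omega:\CF_*(H)\to\CF_*(K)$ which induces $\Omega_*$. Choose a generic family of
domain-dependent Hamiltonians and almost complex structures, parametrized by
$r\in[0,\infty)$, with Hamiltonian term zero near $s=-\infty$. At $r=0$ it is the datum
defining $\Phi^H_k$. As $r\to\infty$ it splits into the datum of step 1 followed by the
homotopy.

Consider the pairs $(r,u)$ in which $u$ is a solution for the parameter $r$ with
\[
\ind u=j\leq k,\qquad u(-\infty)\in W^u(q),\qquad u(+\infty)=x .
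\]
They form a manifold of dimension $j+1-|q|$, and by monotonicity their energy is bounded. In
a Gromov-Floer limit the indices of the components add up to $j$, where a disk counts with
its Maslov index and a sphere with twice its Chern number. A non-constant disk or sphere
contributes at least $N$; this includes holomorphic strips splitting off at $-\infty$. The
component carrying the cut-off contributes at least $-1$, by regularity of the one-parameter
family or by step 1. All other components are regular and contribute at least $0$. A bubble
would thus force $j\geq N-1$, which is excluded.

Hence only breaking at chords and at critical points occurs. The zero-dimensional spaces are
finite and define maps $\Theta_j:\CF_j(H)\to C_{j+1}$ for $j\leq k$. The boundary of the
one-dimensional space with $j=|q|=k$ consists of the configurations with $r=0$, with
$r=\infty$, with a broken gradient line, and with a broken strip. Counting them gives
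\[
\Phi^H_k+p_k\circ\Omega=\delta\circ\Theta_k+\Theta_{k-1}\circ\partial .
\]
So $\Phi^H_k$ sends a Floer cycle $a$ to a Morse cocycle which represents $\varphi_k[a]$.

For $R^H_k$ we exchange the two ends of the strip and use $W^s(q)$. The solutions involved
have index at most $n-k\leq N-2$, so bubbles are excluded by the same count. We obtain
\[
R^H_k+\Omega'\circ i_k=\partial\circ\Theta'_k+\Theta'_{k-1}\circ\delta ,
\]
where $\Omega'$ is a continuation map inducing $\Omega_*^{-1}$, and
$\Theta'_j:C_j\to\CF_{j+1}(H)$ counts the pairs $(r,u)$ with $\ind u=n-j-1$. So $R^H_k$
induces $\rho_k$. This proves theorem \ref{thm:agree}.\qed

\begin{thebibliography}{FHS95}

\bibitem[AB14]{AB14}
G.~Alston and E.~Bao, \emph{Exact, graded, immersed Lagrangians and Floer theory},
arXiv:1407.3871.

\bibitem[Alb06]{Alb06}
P.~Albers, \emph{A note on local Floer homology}, arXiv:math/0606600.

\bibitem[Alb08]{Alb08}
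P.~Albers, \emph{A Lagrangian Piunikhin-Salamon-Schwarz morphism and two comparison
homomorphisms in Floer homology}, Int. Math. Res. Not. (2008), no.~4; arXiv:math/0512037.

\bibitem[BC07]{BC07}
P.~Biran and O.~Cornea, \emph{Quantum structures for Lagrangian submanifolds},
arXiv:0708.4221.

\bibitem[BC08]{BC08}
P.~Biran and O.~Cornea, \emph{Lagrangian quantum homology}, arXiv:0808.3989.

\bibitem[Bir06]{Bir06}
P.~Biran, \emph{Lagrangian non-intersections}, Geom. Funct. Anal. \textbf{16} (2006),
279--326.

\bibitem[CC23]{CC23}
D.~Cant and D.~Chen, \emph{Adiabatic compactness for holomorphic curves with boundary on
nearby Lagrangians}, arXiv:2302.13391.

\bibitem[Dam10]{Dam10}
M.~Damian, \emph{Floer homology on the universal cover, a proof of Audin's conjecture and
other constraints on Lagrangian submanifolds}, arXiv:1006.3398.

\bibitem[FHS95]{FHS95}
A.~Floer, H.~Hofer, and D.~Salamon, \emph{Transversality in elliptic Morse theory for the
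symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem[Flo88a]{Flo88a}
A.~Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom.
\textbf{28} (1988), 513--547.

\bibitem[Flo88b]{Flo88b}
A.~Floer, \emph{A relative Morse index for the symplectic action}, Comm. Pure Appl. Math.
\textbf{41} (1988), 393--407.

\bibitem[Flo89]{Flo89}
A.~Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential
Geom. \textbf{30} (1989), 207--221.

\bibitem[HS95]{HS95}
H.~Hofer and D.~Salamon, \emph{Floer homology and Novikov rings}, The Floer memorial volume,
Progr. Math. 133, Birkh\"auser, 1995, 483--524.

\bibitem[MS04]{MS04}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, AMS
Colloquium Publications 52, 2004.

\bibitem[Oh93]{Oh93}
Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I},
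Comm. Pure Appl. Math. \textbf{46} (1993), 949--993.

\bibitem[Oh95]{Oh95}
Y.-G. Oh, \emph{Addendum to ``Floer cohomology of Lagrangian intersections and
pseudo-holomorphic disks I''}, Comm. Pure Appl. Math. \textbf{48} (1995), 1299--1302.

\bibitem[Oh96]{Oh96}
Y.-G. Oh, \emph{Floer cohomology, spectral sequences, and the Maslov class of Lagrangian
embeddings}, Int. Math. Res. Not. (1996), no.~7, 305--346.

\bibitem[Pol91]{Pol91}
L.~Polterovich, \emph{Monotone Lagrange submanifolds of linear spaces and the Maslov class in
cotangent bundles}, Math. Z. \textbf{207} (1991), 217--222.

\bibitem[PSS96]{PSS96}
S.~Piunikhin, D.~Salamon, and M.~Schwarz, \emph{Symplectic Floer-Donaldson theory and quantum
cohomology}, Contact and symplectic geometry (Cambridge, 1994), Cambridge Univ. Press, 1996,
171--200.

\bibitem[Sch16]{Sch16}
F.~Schm\"aschke, \emph{Floer homology of Lagrangians in clean intersection},
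arXiv:1606.05327.

\bibitem[Sch93]{Sch93}
M.~Schwarz, \emph{Morse homology}, Progr. Math. 111, Birkh\"auser, 1993.

\bibitem[SZ92]{SZ92}
D.~Salamon and E.~Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems
and the Maslov index}, Comm. Pure Appl. Math. \textbf{45} (1992), 1303--1360.

\bibitem[Vit87]{Vit87}
C.~Viterbo, \emph{Intersection de sous-vari\'et\'es lagrangiennes, fonctionnelles d'action et
indice des syst\`emes hamiltoniens}, Bull. Soc. Math. France \textbf{115} (1987), 361--390.

\end{thebibliography}
\end{document}
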